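\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definitionalph}{Definition}
\renewcommand{\thedefinitionalph}{\Alph{definitionalph}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\rM}{\mathbb R^m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\an}{\frac{\alpha}{n}}
\newcommand{\Lor}{L^{\frac{n}{n-\alpha},1}}

\title[An elementary proof of constrained Riesz potential estimates]
{An elementary proof of Riesz potential estimates under co-canceling constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B99, 46E35, 46E30}
\keywords{Riesz potentials; co-canceling operators; rearrangement-invariant
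spaces; Poisson semigroup}

\begin{document}

\begin{abstract}
By a theorem of Breit, Cianchi and Spector, a one-dimensional Hardy inequality
between two rearrangement-invariant spaces implies the corresponding Riesz
potential inequality for vector fields annihilated by a co-canceling operator.
Their argument interpolates the deep endpoint estimate of Hernandez, Rai\c{t}\u{a}
and Spector, and of Stolyarov, within the class of constrained fields. We give a
short proof that uses neither this estimate, nor singular integrals, nor
interpolation theory. It rests on one inequality comparing the Poisson extension
of a field at two scales. The endpoint estimate is recovered as a special case,
for operators of every order.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the work of Sobolev \cite{sobolev}, fractional integration has been known to
improve integrability by the amount that scaling predicts, unless the datum is
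merely integrable. Suitable differential constraints remove this exception, not
only in $L^1$ but in all rearrangement-invariant spaces. The purpose of this paper
is to show that this fact has an elementary proof.

Given $\alpha\in(0,n)$, the Riesz potential of a function $F:\rn\to\rM$ is
\[
I_\alpha F(x)=\frac1{\gamma(\alpha)}\int_{\rn}\frac{F(y)}{|x-y|^{n-\alpha}}\,dy
\quad\text{for $x\in\rn$,}
\]
where $\gamma(\alpha)>0$ is a normalizing factor. The operator $I_\alpha$ maps
$L^p$ into $L^{\frac{np}{n-\alpha p}}$ if $1<p<\frac n\alpha$, but not if $p=1$.
Following the discoveries of Bourgain and Brezis \cite{BB}, Van Schaftingen
\cite{VS} showed that $p=1$ becomes admissible for fields obeying
\begin{equation}\label{constr}
\cL F=0,
\end{equation}
where $\cL$ is a co-canceling differential operator. Such fields even satisfy the
Lorentz space inequality
\begin{equation}\label{endpoint}
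\|I_\alpha F\|_{\Lor(\rn,\rM)}\le c\,\|F\|_{L^1(\rn,\rM)},
\end{equation}
which remained open for several years. For first-order operators,
\eqref{endpoint} is due to Hernandez and Spector \cite{HS} and to Hernandez,
Rai\c{t}\u{a} and Spector \cite{HRS}. Their method, recently streamlined in
\cite{GHS}, depends on a refinement of Smirnov's decomposition of divergence-free
fields into curves. For operators of any order, and for more general constraints,
\eqref{endpoint} is due to Stolyarov \cite{St}. His proof, for which some
shortcuts are given in \cite{St2}, combines a strengthened monotonicity formula
for the heat flow, a compactness argument, and a combinatorial analysis of trees
of atoms.

Breit, Cianchi and Spector \cite{BCS} extended \eqref{endpoint} to arbitrary
rearrangement-invariant spaces $X$ and $Y$. They proved that $I_\alpha$ is bounded
from $X$ into $Y$ on fields fulfilling \eqref{constr} as soon as the Hardy
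operator
\begin{equation}\label{H}
Hf(s)=\int_s^\infty r^{-1+\an}f(r)\,dr\quad\text{for $s>0$}
\end{equation}
is bounded from $X(0,\infty)$ into $Y(0,\infty)$. This is Theorem \ref{main-thm}
below. Their proof takes \eqref{endpoint} as an input. It reduces $\cL$ to a
higher-order divergence, and computes a $K$-functional for divergence-free fields
by Bourgain's method \cite{Bourgain}, through the Calder\'on--Zygmund
decomposition and the Helmholtz projection. For orders larger than one, this
computation is carried out in \cite{BCS2}. Holmstedt's formula and a theorem of
Kerman and Pick \cite{KP} then lead to the conclusion.

None of these results is used here. We split $F$ by truncation into an integrable
part $G$ and a bounded part, and make no attempt to preserve the constraint for
either of them. Let $G_t$ be the Poisson extension of $G$, and consider the masses
that $|G_t|$ gives to the cubes of a grid of mesh $t$. Call $M(t)$ their sum, and
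$S(t)$ their $\ell^p$ norm, for a fixed $p>1$. The heart of the proof is the
inequality
\begin{equation}\label{idea}
S(t)\le\tfrac12S(At)+c\,\big(M(t)-M(At)\big)+c\,t^{\frac n{p'}},
\end{equation}
which holds, after a normalization, for a large constant $A$. On integrating with
respect to $dt/t$, the first term on the right is absorbed and the second one
telescopes. The third one accounts for the bounded part of $F$. The outcome is a
rearrangement estimate for $I_\alpha F$, and a lemma on monotone functions of one
variable turns it into the theorem.

Several ideas are borrowed. The principle behind \eqref{idea} comes from the
martingale model of Ayoush, Stolyarov and Wojciechowski \cite{ASW} and from
\cite{St}, which is the closest earlier work. It says that the losses of $L^1$
norm under successive averagings are summable, and that where little is lost the
field has an almost constant direction, so that the constraint keeps it from
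concentrating. Lemma \ref{shell} is a form of an estimate of Bousquet and Van
Schaftingen \cite[Lemma 2.2]{BVS}. It is applied on a shell of small mass, selected
by the pigeonhole device usually associated with De Giorgi. A semigroup
representation of $I_\alpha$ is also the starting point of \cite{HRS}. To our
knowledge, what is new is the inequality \eqref{idea}, which replaces the
monotonicity formula, the compactness argument and the trees, together with the
observation that it tolerates a bounded perturbation of the constraint, which
replaces interpolation.

\section{Function-space background}\label{back}

We write $U\lesssim V$ if $U\le cV$ for a constant $c$ depending only on $\alpha$
and $\cL$, the dimensions being regarded as part of $\cL$. We write $U\approx V$ if
$U\lesssim V\lesssim U$. Cubes have sides parallel to the axes, and $\lambda Q$ is
the cube concentric with $Q$ whose side is $\lambda$ times as long.

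The \emph{decreasing rearrangement} of a measurable function $F$ is
\[
F^*(s)=\inf\{\lambda\ge0:\ |\{|F|>\lambda\}|\le s\}\quad\text{for $s>0$.}
\]
\emph{Rearrangement-invariant function norms} $\|\cdot\|_{X(0,\infty)}$ are
understood in the sense of \cite[Chapters 1 and 2]{BS}, as in \cite{BCS}, and
$\|F\|_{X(\rn,\rM)}=\|F^*\|_{X(0,\infty)}$. We need only textbook properties of
these notions, for which we refer to \cite{BS}. A function in $X$ is integrable on
every set of finite measure. Moreover,
\begin{gather}
\int_{\rn}|F||G|\,dx\le\int_0^\infty F^*G^*\,ds,\label{HL}\\
\|g\|_{X(0,\infty)}\le\|f\|_{X(0,\infty)}\quad\text{if}\quad
\int_0^tg^*\,ds\le\int_0^tf^*\,ds\ \text{ for all $t>0$,}\label{HLP}\\
\|f(\cdot/2)\|_{X(0,\infty)}\le2\|f\|_{X(0,\infty)}.\label{dil}
\end{gather}
Minkowski's integral inequality holds in $X$, and hence convolution with a
probability density does not increase the norm. This applies, in particular, to
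the Lorentz norm
\[
\|F\|_{\Lor}=\int_0^\infty s^{-\an}F^*(s)\,ds .
\]

The \emph{Poisson kernels} $P_t(x)=c_nt\,(t^2+|x|^2)^{-\frac{n+1}2}$, with $t>0$,
are probability densities on $\rn$ such that $P_s*P_t=P_{s+t}$. We set
\[
F_t=P_t*F\quad\text{for $F\in L^1+L^\infty$.}
\]
Since $|\nabla\log P_t|\le\frac{n+1}{2t}$, one has that
\begin{equation}\label{harnack}
P_t(x)\approx P_t(y)\quad\text{if $|x-y|\le4\sqrt n\,t$.}
\end{equation}
The substitution $t=|x|\tau$ and the bound $P_t\le c_nt^{-n}$ give
\begin{equation}\label{subord}
\int_0^\infty t^{\alpha-1}P_t(x)\,dt=c_{n,\alpha}|x|^{\alpha-n},
\qquad
\int_1^\infty t^{\alpha-1}P_t(x)\,dt\lesssim\min\{1,|x|^{\alpha-n}\}.
\end{equation}

\section{Main result}\label{main}

The relevant class of operators was singled out in \cite{VS}.

\begin{definitionalph}[{\bf Co-canceling operator}]\label{cocanc}
Let $n,m\ge2$ and $k,l\ge1$. An operator
$\cL=\sum_{|\beta|=k}L_\beta\partial^\beta$ on $\rn$, whose coefficients are linear
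maps $L_\beta:\rM\to\R^l$, is \emph{co-canceling} if
\[
\bigcap_{\xi\in\rn\setminus\{0\}}\ker\Big(\sum_{|\beta|=k}\xi^\beta L_\beta\Big)=\{0\}.
\]
\end{definitionalph}

For a locally integrable field $F$, the equation $\cL F=0$ means that
\begin{equation}\label{weak}
\sum_{|\beta|=k}L_\beta\int_{\rn}F\,\partial^\beta\varphi\,dx=0
\quad\text{for every $\varphi\in C_c^\infty(\rn)$.}
\end{equation}
This condition is invariant under translations and dilations of $\rn$. Hence, by
Fubini's theorem, it passes from $F\in L^1+L^\infty$ to $F_t$.

The following is the main theorem of \cite{BCS}.

\begin{theorem}[{\bf Constrained Riesz potential inequality}]\label{main-thm}
Let $\cL$ be a co-canceling operator as in Definition \ref{cocanc}, and let
$\alpha\in(0,n)$. Suppose that two rearrangement-invariant function norms satisfy
\begin{equation}\label{hardy}
\|Hf\|_{Y(0,\infty)}\le c_1\|f\|_{X(0,\infty)}\quad\text{for all $f\in X(0,\infty)$,}
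\end{equation}
with $H$ as in \eqref{H}. Then, for a constant $c=c(\alpha,\cL)$,
\begin{equation}\label{goal}
\|I_\alpha F\|_{Y(\rn,\rM)}\le c\,c_1\|F\|_{X(\rn,\rM)}
\end{equation}
whenever $F\in X(\rn,\rM)$ and $\cL F=0$.
\end{theorem}

\begin{remark}
If $f\ge0$, then $Hf$ is non-increasing and
$\int_0^\infty s^{-\an}Hf\,ds=\frac n{n-\alpha}\int_0^\infty f\,ds$. Thus
\eqref{endpoint} is the case $X=L^1$, $Y=\Lor$ of Theorem \ref{main-thm}.
Applications to Orlicz and Lorentz--Zygmund spaces can be found in
\cite[Section 3]{BCS}.
\end{remark}

\section{A rearrangement estimate}\label{estimate}

This section is devoted to the next inequality. When $\cL$ is the divergence of
order $k$, it is equivalent to \cite[Theorem 4.1]{BCS}.

\begin{theorem}[{\bf Rearrangement estimate}]\label{rearr}
Let $\cL$ and $\alpha$ be as in Theorem \ref{main-thm}. Assume that $F:\rn\to\rM$
satisfies $\int_0^1F^*\,ds+HF^*(1)<\infty$ and $\cL F=0$. Then the integral
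defining $I_\alpha F$ converges absolutely a.e., and
\begin{equation}\label{rearr1}
\int_0^ts^{-\an}(I_\alpha F)^*(s)\,ds
\lesssim\int_0^tF^*(s)\,ds+t^{1-\an}HF^*(t)\quad\text{for $t>0$.}
\end{equation}
\end{theorem}

The constraint is needed only at small scales, which are handled by the following
result. Notice that $\cL G$ and $\cL B$ need not vanish separately.

\begin{theorem}[{\bf Estimate for the Poisson extension}]\label{poisson}
Let $\cL$ and $\alpha$ be as in Theorem \ref{main-thm}. If $G\in L^1(\rn,\rM)$,
$B\in L^\infty(\rn,\rM)$ and $\cL(G+B)=0$, then
\begin{equation}\label{poisson1}
\int_0^1t^{\alpha-1}\|G_t\|_{\Lor}\,dt\lesssim\|G\|_{L^1}+\|B\|_{L^\infty}.
\end{equation}
\end{theorem}

The operator $\cL$ enters the proof through one lemma.

\begin{lemma}\label{shell}
If $\cL$ is co-canceling, $F\in L^1_{\rm loc}(\rn,\rM)$ and $\cL F=0$, then
\[
\bigg|\int_QF\,dx\bigg|\lesssim\int_{2Q\setminus Q}|F|\,dx
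\quad\text{for every cube $Q$.}
\]
\end{lemma}

\begin{proof}
After a translation and a dilation, $Q=(-1,1)^n$. Fix $\eta\in C_c^\infty(2Q)$ with
$\eta=1$ in $Q$. Given a multi-index $\nu$ with $|\nu|=k$, choose
$\varphi=\eta\,x^\nu/\nu!$ in \eqref{weak}. In $Q$, the derivative
$\partial^\nu\varphi$ equals $1$ and all other derivatives of order $k$ vanish.
Therefore
\[
\bigg|L_\nu\int_QF\,dx\bigg|\lesssim\int_{2Q\setminus Q}|F|\,dx .
\]
By Definition \ref{cocanc}, no nonzero vector is annihilated by all the maps
$L_\nu$. Thus $z\mapsto\sum_{|\nu|=k}|L_\nu z|$ is a norm on $\rM$, and the
conclusion follows on summing over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
We may assume that $\|G\|_{L^1}+\|B\|_{L^\infty}=1$. Let $p>1$ be the exponent
whose H\"older conjugate is $p'=\frac{2n}\alpha$. Denote by $\cQ_t$ the grid of the
cubes $t(z+[0,1)^n)$, with $z\in\mathbb Z^n$, and define
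\[
M(t)=\int_{\rn}|G_t|\,dx,\qquad
S(t)=\bigg(\sum_{R\in\cQ_t}\Big(\int_R|G_t|\,dx\Big)^p\bigg)^{\frac1p}
\quad\text{for $t>0$.}
\]
These functions are measurable, since $G_t(x)$ is continuous in $(x,t)$, and
\begin{equation}\label{SM}
S(t)\le M(t)\le1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: comparison of two scales.} Let $t>0$, $N\ge1$ be an integer, and
$A=2^N$. We claim that
\begin{equation}\label{two}
S(t)\lesssim N^{-\frac1{p'}}\Big(S(At)+N\big(M(t)-M(At)\big)\Big)+(At)^{\frac n{p'}}.
\end{equation}
All implicit constants in this step are independent of $N$.

Since $G_{At}=P_{(A-1)t}*G_t$, the function
\[
D=P_{(A-1)t}*|G_t|-|G_{At}|
\]
is nonnegative. For $Q\in\cQ_{At}$, set $g_Q=\int_Q|G_{At}|\,dx$ and
$d_Q=\int_QD\,dx$. Then
\begin{equation}\label{sums}
\sum_Qg_Q^p=S(At)^p,\qquad\sum_Q(g_Q+d_Q)=M(t),\qquad\sum_Qd_Q=M(t)-M(At).
\end{equation}

Fix $Q\in\cQ_{At}$. If $x\in Q$ and $y\in2Q$, then
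$|x-y|\le2\sqrt nAt\le4\sqrt n(A-1)t$, and \eqref{harnack} gives
$P_{(A-1)t}(x-y)\approx P_{(A-1)t}(0)\approx1/|Q|$. Hence,
\begin{equation}\label{lower}
\int_{2Q}h\,dy\lesssim|Q|\,(P_{(A-1)t}*h)(x)
\quad\text{for all $x\in Q$ and $h\ge0$.}
\end{equation}
We use this inequality twice. First, choosing $h=|G_t|$ and averaging over
$x\in Q$ yields
\begin{equation}\label{mass}
\int_{2Q}|G_t|\,dy\lesssim g_Q+d_Q .
\end{equation}
Second, pick a point $x\in Q$ with $|Q|D(x)\le d_Q$, and a unit vector $e\in\rM$
with $e\cdot G_{At}(x)=|G_{At}(x)|$. The function $h=|G_t|-e\cdot G_t$ is
nonnegative, and $(P_{(A-1)t}*h)(x)=D(x)$. Thus
\begin{equation}\label{direction}
\int_{2Q}\big(|G_t|-e\cdot G_t\big)\,dy\lesssim d_Q .
\end{equation}

The cube $Q$ is a union of cubes from $\cQ_t$. Let $R$ be one of them. The $N$
shells $2^{j+1}R\setminus2^jR$, with $j=0,\dots,N-1$, are disjoint and contained in
$AR\subset2Q$. By \eqref{mass}, one of the cubes $R'=2^jR$ satisfies
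\[
\int_{2R'\setminus R'}|G_t|\,dy\lesssim\frac{g_Q+d_Q}N .
\]
Apply Lemma \ref{shell} to the field $G_t+B_t$ on $R'$. As $|B_t|\le1$ and
$|2R'|\le|Q|$, we obtain
\[
\bigg|\int_{R'}G_t\,dy\bigg|\lesssim\frac{g_Q+d_Q}N+|Q| .
\]
Together with \eqref{direction}, this implies that
\begin{equation}\label{small}
\int_R|G_t|\,dy\le\int_{R'}\big(|G_t|-e\cdot G_t\big)\,dy+e\cdot\int_{R'}G_t\,dy
\lesssim\frac{g_Q+Nd_Q}N+|Q| .
\end{equation}
So \eqref{small} bounds the largest of the numbers $\int_R|G_t|\,dy$ with
$R\subset Q$, and \eqref{mass} bounds their sum. Consequently,
\begin{align*}
\sum_{R\in\cQ_t,\,R\subset Q}\Big(\int_R|G_t|\,dy\Big)^p
&\lesssim\Big(\frac{g_Q+Nd_Q}N+|Q|\Big)^{p-1}(g_Q+d_Q)\\
&\lesssim N^{1-p}(g_Q+Nd_Q)^p+(At)^{n(p-1)}(g_Q+d_Q).
\end{align*}
Sum over $Q$ and take $p$-th roots. The claim \eqref{two} follows from
\eqref{sums}, \eqref{SM} and the inequality
$\|(g_Q+Nd_Q)\|_{\ell^p}\le\|(g_Q)\|_{\ell^p}+N\|(d_Q)\|_{\ell^1}$.

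\smallskip\noindent
\emph{Step 2: absorption.} Fix $N=N(\alpha,\cL)$ so large that \eqref{two} implies
\begin{equation}\label{contract}
S(t)\le\tfrac12S(At)+c\,\big(M(t)-M(At)\big)+c\,t^{\frac n{p'}}
\quad\text{for $t>0$,}
\end{equation}
with $c=c(\alpha,\cL)$. Let $\varepsilon\in(0,1)$. Owing to \eqref{SM},
\begin{gather*}
\int_\varepsilon^1S(At)\,\frac{dt}t\le\int_\varepsilon^1S(t)\,\frac{dt}t+\log A<\infty,\\
\int_\varepsilon^1\big(M(t)-M(At)\big)\frac{dt}t
=\int_\varepsilon^{A\varepsilon}M(t)\,\frac{dt}t-\int_1^AM(t)\,\frac{dt}t\le\log A .
\end{gather*}
Integrate \eqref{contract} over $(\varepsilon,1)$ with respect to $dt/t$, absorb
the integral of $S$ into the left-hand side, and let $\varepsilon\to0$. This gives
\begin{equation}\label{Sint}
\int_0^1S(t)\,\frac{dt}t\lesssim1 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the Lorentz norm.} Fix $t>0$, and let $u$ be the function that equals
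the mean of $|G_t|$ on each cube of $\cQ_t$. By \eqref{harnack},
$|G_{2t}|\le P_t*|G_t|\lesssim P_t*u$. Let $\mu_1\ge\mu_2\ge\dots$ be the
decreasing rearrangement of the numbers $\int_R|G_t|\,dx$, with $R\in\cQ_t$. Then
$u^*=t^{-n}\mu_j$ on $((j-1)t^n,jt^n)$. Hence, by H\"older's inequality and the
choice of $p$,
\[
\|G_{2t}\|_{\Lor}\lesssim\|u\|_{\Lor}
\lesssim t^{-\alpha}\sum_{j\ge1}j^{-\an}\mu_j
\le t^{-\alpha}\Big(\sum_{j\ge1}j^{-2}\Big)^{\frac1{p'}}S(t).
\]
The inequality \eqref{poisson1} now follows from \eqref{Sint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rearr}]
The inequality \eqref{rearr1} for $F$ at the point $t$, divided by $t$, is the same
inequality for $F(t^{1/n}\,\cdot)$ at the point $1$. We may thus assume that $t=1$.
Set
\[
K=\int_0^1F^*\,ds+HF^*(1),\qquad G=F\chi_{\{|F|>F^*(1)\}},\qquad B=F-G .
\]
The set $\{|F|>F^*(1)\}$ has measure at most $1$, so that $\|G\|_{L^1}\le K$.
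Also, $\|B\|_{L^\infty}\le F^*(1)\le K$. From the latter bound, \eqref{subord} and
\eqref{HL} we deduce that, at every point of $\rn$,
\begin{multline*}
\int_0^1\tau^{\alpha-1}P_\tau*|B|\,d\tau+\int_1^\infty\tau^{\alpha-1}P_\tau*|F|\,d\tau\\
\lesssim K+\int_0^\infty\min\{1,s^{-1+\an}\}F^*(s)\,ds=2K .
\end{multline*}
The function $\int_0^1\tau^{\alpha-1}P_\tau*|G|\,d\tau$ is integrable on $\rn$.
Therefore $I_\alpha|F|<\infty$ a.e., by \eqref{subord}, and Fubini's theorem gives
\[
|I_\alpha F|\approx\bigg|\int_0^\infty\tau^{\alpha-1}F_\tau\,d\tau\bigg|\lesssim V+K
\quad\text{a.e.,}\qquad\text{where}\quad V=\int_0^1\tau^{\alpha-1}|G_\tau|\,d\tau .
\]
Hence $(I_\alpha F)^*\lesssim V^*+K$. By Minkowski's inequality and Theorem
\ref{poisson},
\[
\int_0^1s^{-\an}(I_\alpha F)^*\,ds\lesssim\|V\|_{\Lor}+K
\le\int_0^1\tau^{\alpha-1}\|G_\tau\|_{\Lor}\,d\tau+K\lesssim K.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proof}

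It remains to pass from \eqref{rearr1} to an inequality between norms. In
\cite{BCS} this is done by quoting a result of Kerman and Pick \cite{KP}; see also
\cite{CPS}. The following pointwise version of that result has a direct proof.

\begin{lemma}\label{oned}
Let $f,g:(0,\infty)\to[0,\infty)$ be non-increasing functions such that
\begin{equation}\label{oned1}
\int_0^ts^{-\an}g(s)\,ds\le\int_0^tf\,ds+t^{1-\an}Hf(t)<\infty\quad\text{for $t>0$.}
\end{equation}
Then there is a non-increasing function $h\ge0$ such that
\begin{equation}\label{oned2}
\int_0^th\,ds\le4\int_0^tf\,ds\quad\text{and}\quad g(t)\le2H(f+h)(t/2)
\quad\text{for $t>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\{t>0:\ g(t)>2Hf(t)\}$. We have that
\begin{equation}\label{onE}
t^{1-\an}g(t)\le\int_0^ts^{-\an}g(s)\,ds\le2\int_0^tf\,ds\quad\text{for $t\in E$.}
\end{equation}
The first inequality holds because the integrand is non-increasing. It shows that,
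for $t\in E$, the term $t^{1-\an}Hf(t)$ in \eqref{oned1} is at most half of the
left-hand side, whence the second inequality. Define
\[
h(s)=\sup_{r\ge s}\,r^{-\an}g(r)\chi_E(r)\quad\text{for $s>0$.}
\]
This function is non-increasing, and $h(s)\le s^{-\an}g(s)$, with equality on $E$.
Since $\frac1r\int_0^rf\,ds$ is non-increasing in $r$, \eqref{onE} also yields
$t\,h(t)\le2\int_0^tf\,ds$ for every $t>0$.

Given $t>0$, let $t_0$ be the supremum of $\{0\}\cup(E\cap(0,t])$. Then $h=h(t)$ on
$(t_0,t]$, and the second inequality in \eqref{onE} holds at $t_0$ by continuity.
Thus
\[
\int_0^th\,ds\le\int_0^{t_0}s^{-\an}g(s)\,ds+t\,h(t)\le4\int_0^tf\,ds .
\]
Finally, if $t\notin E$, then $g(t)\le2Hf(t)\le2Hf(t/2)$. If $t\in E$, then
\[
2Hh(t/2)\ge2\int_{t/2}^tr^{-1+\an}h(r)\,dr\ge t^{\an}h(t)=g(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Set $f=F^*$. Then $f\in X(0,\infty)$ and, by \eqref{hardy}, $Hf\in Y(0,\infty)$.
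Both functions are non-increasing and integrable on bounded intervals, so that
$\int_0^tf\,ds$ and $Hf(t)$ are finite for every $t>0$. By Theorem \ref{rearr}, the
inequality \eqref{oned1} holds with $g=(I_\alpha F)^*/c_0$, for some constant
$c_0=c_0(\alpha,\cL)$. Let $h$ be the function provided by Lemma \ref{oned}. From
\eqref{HLP} we infer that $\|h\|_{X(0,\infty)}\le4\|f\|_{X(0,\infty)}$. Hence, by
\eqref{oned2}, \eqref{dil} and \eqref{hardy},
\begin{align*}
\|I_\alpha F\|_{Y(\rn,\rM)}&\le4c_0\|H(f+h)\|_{Y(0,\infty)}\\
&\le4c_0c_1\|f+h\|_{X(0,\infty)}\le20\,c_0c_1\|F\|_{X(\rn,\rM)}.
\end{align*}
This is \eqref{goal}.
\end{proof}

\end{document}
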